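# Sharper bounds and exact values for mutually unbiased maximally entangled bases in $\mathbb C^d\otimes\mathbb C^{kd}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M(d,kd)$ be the largest number of mutually unbiased maximally entangled bases (MUMEBs) in $\mathbb C^d\otimes\mathbb C^{kd}$. For all $d\ge2$ and $k\ge1$ we construct at least $\frac34Q$ MUMEBs, where $Q$ is the smallest prime-power factor of $kd^2$. This improves the prime-power bounds of Cheng and Shang. We then prove a new upper bound: if $k$ is not a square and $kd^2\ge2^{60}$, then $M(d,kd)\le kd^2-2$. The two bounds meet in infinitely many dimensions, and give $M(2,4^t)=2\cdot4^t-2$ for every $t\ge30$.

**Keywords:** mutually unbiased bases, maximally entangled states, Pauli operators, quasi-orthogonal subalgebras

## 1. Introduction

Two orthonormal bases of $\mathbb C^D$ are mutually unbiased if every vector of one has overlap of modulus $D^{-1/2}$ with every vector of the other. Such bases (MUBs) describe complementary measurements, and are used in tomography and key distribution. Their largest number $N(D)$ is at most $D+1$, with equality when $D$ is a prime power [1]. For other dimensions see the review [2] and the constructions in [3, 4].

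In a bipartite system $\mathbb C^d\otimes\mathbb C^{d'}$ with $d\le d'$, one can also require every basis vector to be maximally entangled. Let $M(d,d')$ be the largest number of MUBs of this kind. Write $Q(n)$ for the smallest of the prime powers in the prime factorization of $n$. Following Tao et al. [5], Liu et al. [6] and Xu [7], Cheng and Shang [8] proved for odd $d$ and $k\ge2$ that
$$M(d,d)\ge2(Q(d)-1),\qquad M(d,kd)\ge\min\{Q(k)+1,\ M(d,d)\}.\tag{1.1}$$
They also gave a Latin square variant for square $k$. Further constructions are collected in [9]. The bounds (1.1) are the general ones quoted by Damski and Życzkowski [10], who recently proved $M(p,q)\ge p$ for primes $p<q$.

More is known when $d=d'=q$ is a prime power. The standard complete set of MUBs gives $M(q,q)\ge q^2-q$ [2, 11]. For small odd primes, van Dam and Howard [12] found two further bases, and sets of the same size occur for prime $q$ in work of Szántó [13] and Thas [14] on unextendible MUBs.

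Much less is known about upper bounds. Counting dimensions gives $M(d,d)\le d^2-1$, which is attained for $d=2,3,5,7,11$ [12, 15]. Weiner's completion theorem [16] gives $M(d,d')\le dd'-1$ for all $d\ge2$ (Remark 2.3). To our knowledge, $M(d,d')$ has not been determined for any infinite family with $d\ge2$.

This paper improves both sides. Theorem 4.2 gives a lower bound for all $d$ and $k$, which implies
$$M(d,kd)\ge\tfrac34\,Q(kd^2).$$
Our main result, Theorem 5.8, concerns arbitrary bases. It says that if $d\ge2$, $D=dd'\ge2^{60}$ and there are $D-1$ MUMEBs in $\mathbb C^d\otimes\mathbb C^{d'}$, then $D=n^2$ and the same bases are maximally entangled for a decomposition $\mathbb C^n\otimes\mathbb C^n$. Thus $M(d,kd)\le kd^2-2$ in this range whenever $k$ is not a square, and
$$M(2,4^t)=2\cdot4^t-2\qquad(t\ge30).$$

The main theorem is an analogue, for maximally entangled bases, of Shrikhande's theorem on nets that lack two parallel classes [17]. The analogy between nets and MUBs is developed by Nietert, Szilágyi and Weiner [18]. The idea of studying the projection onto the orthogonal complement of the given bases is due to Weiner [16], who used it when one basis is missing.

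Section 2 recalls the algebraic criterion for MUMEBs. Sections 3 and 4 give the constructions for $k=1$ and for general $k$. Section 5 proves the upper bound and derives the exact values. Section 6 lists what remains open.

## 2. A basic criterion for MUMEBs

Let $\mathcal M_D$ be the algebra of complex $D\times D$ matrices, and put $\tau=\frac1D\operatorname{Tr}$. We regard $\mathcal M_D$ as a Hilbert space with inner product $\langle x,y\rangle=\tau(x^\dagger y)$ and norm $|x|$. The operator norm is written $\|x\|$, so $|xy|\le\|x\|\,|y|$.

**Definition 2.1.** A unit vector of $\mathbb C^d\otimes\mathbb C^{d'}$ is *maximally entangled* if its reduced state on $\mathbb C^d$ is $\frac1d1$. The *diagonal algebra* of an orthonormal basis consists of the matrices diagonal in that basis. Two unital $*$-subalgebras of $\mathcal M_D$ are *quasi-orthogonal* if their traceless parts are orthogonal.

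The two propositions in this section are standard [2, 16, 19].

**Proposition 2.2.** *Let $D=dd'$.*

1. *Two orthonormal bases are mutually unbiased if and only if their diagonal algebras are quasi-orthogonal.*
2. *An orthonormal basis is maximally entangled if and only if its diagonal algebra is quasi-orthogonal to $\mathcal M_d\otimes1$.*

*Proof.* The traceless part of a diagonal algebra is spanned by the matrices $|\psi\rangle\langle\psi|-\frac1D1$, with $\psi$ in the basis. Two such matrices have inner product $\frac1D(|\langle\psi|\phi\rangle|^2-\frac1D)$. The inner product of one of them with $a\otimes1$, for traceless $a$, is $\frac1D\langle\psi|a\otimes1|\psi\rangle$. ∎

Recall also that every unital $*$-subalgebra isomorphic to $\mathcal M_d$ is unitarily conjugate to $\mathcal M_d\otimes1$.

**Remark 2.3.** By [16], any $D$ MUBs in $\mathbb C^D$ extend to $D+1$ MUBs, whose diagonal algebras span $\mathcal M_D$. If the first $D$ bases were maximally entangled, then $\mathcal M_d\otimes1$ would lie in the last diagonal algebra, which is commutative. Hence $M(d,d')\le dd'-1$ for $d\ge2$.

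Let $K=\mathbb F_{p^n}$, let $\chi(z)=\exp(2\pi\mathrm i\operatorname{Tr}_{K/\mathbb F_p}(z)/p)$, and fix $\beta\in K^*$. The Pauli operators
$$W_{x,y}|z\rangle=\chi(\beta yz)\,|z+x\rangle\qquad(x,y,z\in K)$$
form an orthonormal basis of $\mathcal M_{p^n}$, and $W_{x,y}W_{x',y'}=\chi(\beta yx')W_{x+x',y+y'}$. Their commutation relations are governed by the alternating form
$$\omega\big((x,y),(x',y')\big)=\operatorname{Tr}_{K/\mathbb F_p}\big(\beta(yx'-xy')\big).$$
Call an additive subgroup of $K^2$ *Lagrangian* if it has order $p^n$ and $\omega$ vanishes on it. The $p^n+1$ *lines*, meaning the one-dimensional $K$-subspaces, are Lagrangian.

**Proposition 2.4.** *Let $2a\le n$, and let $A\le K^2$ be a subgroup of order $p^{2a}$ on which $\omega$ is nondegenerate. Suppose that $L_1,\dots,L_\nu$ are Lagrangian and that any two of $A,L_1,\dots,L_\nu$ meet only in $0$. Then $M(p^a,p^{n-a})\ge\nu$.*

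*Proof.* The Pauli operators indexed by a subgroup span a $*$-algebra. Its centre is spanned by those indexed by the radical of $\omega$ on the subgroup. So each $L_j$ gives a diagonal algebra, and $A$ gives a copy of $\mathcal M_{p^a}$. These algebras are pairwise quasi-orthogonal, and Proposition 2.2 applies. ∎

## 3. Construction of MUMEBs in $\mathbb C^d\otimes\mathbb C^d$

We remove $q+1$ lines and cover their union by other subgroups. This is the classical switching of a regulus, and for prime $q$ the resulting sets are of the type considered in [13, 14]. The short proof below covers all prime powers.

**Theorem 3.1.** *For every prime power $q$, we have $M(q,q)\ge q^2-q+\gcd(2,q+1)$.*

*Proof.* Take $K=\mathbb F_{q^2}$, and choose $\beta\ne0$ with $\operatorname{Tr}_{K/\mathbb F_q}\beta=0$. The kernel of this trace is then $\beta\mathbb F_q$. For $u\in K^*/\mathbb F_q^*$ put $A_u=u\mathbb F_q\times u\mathbb F_q$. These subgroups have order $q^2$ and meet pairwise in $0$. They lie in the union of the $q+1$ lines spanned by vectors of $\mathbb F_q^2$, so they meet the other $q^2-q$ lines only in $0$.

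For $x,y,x',y'\in\mathbb F_q$,
$$\omega\big((ux,uy),(ux',uy')\big)=\operatorname{Tr}_{\mathbb F_q/\mathbb F_p}\!\big(\operatorname{Tr}_{K/\mathbb F_q}(\beta u^2)\,(yx'-xy')\big).$$
Thus $A_u$ is Lagrangian if $u^2\in\mathbb F_q$, and nondegenerate otherwise. The group $K^*/\mathbb F_q^*$ is cyclic of order $q+1\ge3$. So the first case occurs exactly $\gcd(2,q+1)$ times, and the second occurs at least once. Apply Proposition 2.4 to one nondegenerate $A_u$, all Lagrangian $A_u$, and the $q^2-q$ lines. ∎

## 4. Construction of MUMEBs in $\mathbb C^d\otimes\mathbb C^{kd}$ for general $k$

The construction in [8] treats $\mathbb C^k$ as a separate tensor factor, so it cannot give more than $k+1$ bases. We instead combine the parts of $d$ and $k$ belonging to the same prime.

**Proposition 4.1.** *For a prime $p$ and $a,b\ge1$, we have $M(p^a,p^{a+b})\ge p^{2a+b}-p^{2a-\gcd(a,b)}$.*

*Proof.* Put $n=2a+b$, $c=\gcd(a,b)$, $q=p^c$ and $r=a/c$. Write $K=\mathbb F_q(\vartheta)$, an extension of degree $n/c>2r$. Choose $\beta$ so that $\operatorname{Tr}_{K/\mathbb F_q}(\beta z)$ is the coefficient of $\vartheta^{r-1}$ when $z$ is written in the power basis.

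Let $U$ be the $\mathbb F_q$-span of $1,\vartheta,\dots,\vartheta^{r-1}$. For $0\le i,j<r$ we have $\operatorname{Tr}_{K/\mathbb F_q}(\beta\vartheta^{i+j})=\delta_{i+j,r-1}$. Hence $\omega$ is nondegenerate on $A=U\times U$, which has order $p^{2a}$.

A line meeting $A$ nontrivially is spanned by $(f(\vartheta),g(\vartheta))$ for coprime polynomials $f,g$ over $\mathbb F_q$ of degree less than $r$. Let $c_r$ be the number of such pairs. Sorting all nonzero pairs by their monic greatest common divisor gives $q^{2r}-1=\sum_{j=0}^{r-1}q^jc_{r-j}$. Therefore
$$c_r=(q^{2r}-1)-q(q^{2r-2}-1)=(q-1)(q^{2r-1}+1).$$
Proportional pairs span the same line, so at most $q^{2r-1}+1$ lines meet $A$ nontrivially. At least $p^n-p^{2a-c}$ lines remain, and Proposition 2.4 applies. ∎

When $a\mid b$, this number is $p^{2a+b}-p^a$. It agrees with the count in [11] for a complete set containing $p^a+1$ product bases.

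**Theorem 4.2.** *Let $d=\prod_{p\mid d}p^{a_p}\ge2$ and $k=k_0\prod_{p\mid d}p^{b_p}$, where $\gcd(k_0,d)=1$. For each prime $p\mid d$ put*
$$\nu_p=\begin{cases}p^{2a_p}-p^{a_p}+\gcd(2,p+1),&b_p=0,\\[2pt] p^{2a_p+b_p}-p^{2a_p-\gcd(a_p,b_p)},&b_p\ge1.\end{cases}$$
*Then, with the convention $N(1)=\infty$,*
$$M(d,kd)\ \ge\ \min\Big\{N(k_0),\ \min_{p\mid d}\nu_p\Big\}\ \ge\ \tfrac34\,Q(kd^2).$$

*Proof.* Theorem 3.1 and Proposition 4.1 give $\nu_p$ MUMEBs in $\mathbb C^{p^{a_p}}\otimes\mathbb C^{p^{a_p+b_p}}$. Take the tensor product of the $j$-th bases of these families and the $j$-th of $N(k_0)$ MUBs of $\mathbb C^{k_0}$, assigning $\mathbb C^{k_0}$ to the second party. Overlaps and reduced states factorize, so the products are MUMEBs.

For the last inequality, $N(k_0)\ge Q(k_0)+1$ when $k_0>1$. Also $\nu_p\ge\frac34p^{2a_p+b_p}$, because $q^2-q+1\ge\frac34q^2$ and $1-p^{-2}\ge\frac34$. ∎

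**Remark 4.3.** Since $\nu_p>2(p^{a_p}-1)$, Theorem 4.2 is never weaker than the explicit bound obtained by combining the two inequalities in (1.1). Some examples:

| $(d,kd)$ | $(15,15)$ | $(3,9)$ | $(15,225)$ | $(9,27)$ |
|---|---|---|---|---|
| from (1.1) | 4 | 4 | 4 | 4 |
| Theorem 4.2 | 8 | 24 | 24 | 216 |

The bounds of [3, 4] can be inserted for $N(k_0)$. Latin square constructions can still be better when $d$ is large but has a small prime-power factor.

## 5. An upper bound for MUMEBs in $\mathbb C^d\otimes\mathbb C^{kd}$ with $k$ not a square number

In Lemmas 5.1–5.7 we assume that $2\le d\le d'$, that $D=dd'\ge2^{60}$, and that $D-1$ MUMEBs of $\mathbb C^d\otimes\mathbb C^{d'}$ are given.

We study the space $V$ of traceless matrices orthogonal to all their diagonal algebras. The aim is to split $V$ into the traceless parts of two commuting matrix algebras. The splitting will come from an operator on $V$ that changes sign under the reshuffling map. We first find such an operator approximately, and then exactly.

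### 5.1. The orthogonal complement

For linear maps between Hilbert spaces, $X^*$ is the adjoint and $\langle X,Y\rangle=\operatorname{Tr}X^*Y$. The operator, trace and Hilbert–Schmidt norms are $\|X\|$, $\|X\|_1$ and $\|X\|_2$. On the Hilbert space $\mathcal M_D$, let $I$ be the identity and $E$ the projection onto $\mathbb C1$. Let $\ell_a$ and $r_a$ be left and right multiplication by $a$.

The *reshuffling* $X\mapsto\widehat X$ of operators on $\mathcal M_D$ is the linear map defined by
$$\widehat{|y\rangle\langle z|}\,(x)=\tfrac1D\,yxz^\dagger\qquad(x,y,z\in\mathcal M_D).$$
In the basis of matrix units it is the index permutation $\widehat X_{ij,i'j'}=X_{ii',jj'}$. So it is a unitary involution, and it acts factor by factor on tensor products. We have $\widehat E=I/D$, and hence $\widehat I=DE$.

Checking on rank-one operators gives
$$\widehat{\ell_aX\ell_b}=\ell_ar_b\widehat X,\qquad \widehat{r_aXr_b}=\widehat X\ell_ar_b,\tag{5.1}$$
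$$\langle1,\widehat X1\rangle=\tfrac1D\operatorname{Tr}X,\qquad|\langle h,\widehat Xh\rangle|\le\tfrac1D\|h\|^2\|X\|_1.\tag{5.2}$$
Define a linear bijection $\Theta$ onto $\mathcal M_D\otimes\mathcal M_D$ by $\Theta(|y\rangle\langle z|)=y\otimes z^\dagger$. If $F$ is the flip of $\mathbb C^D\otimes\mathbb C^D$, the index formula reads
$$\Theta(\widehat X)=\Theta(X)F.\tag{5.3}$$

Let $R$ be the projection onto the sum of the traceless parts of the $D-1$ diagonal algebras. It has rank $(D-1)^2$. Put $P=I-E-R$, and let $V$ be its range. Set
$$v=\dim V=2D-2,\qquad\lambda=D-2,\qquad T=P+2E.$$
The space $V$ is closed under $\dagger$. By Proposition 2.2, it contains $a\otimes1$ for every traceless $a\in\mathcal M_d$.

Let $e_1,\dots,e_v$ be any orthonormal basis of $V$ consisting of Hermitian matrices. Let $m:V\otimes V\to\mathcal M_D$ be multiplication, and put $\Lambda(x)=\sum_ie_ixe_i$.

**Lemma 5.1.** *We have $\widehat T=T$ and*
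$$\Lambda=vE+\lambda P-2R,\qquad mm^*=vE+\lambda P+2R.\tag{5.4}$$
*In particular $\sum_ie_i^2=v1$.*

*Proof.* Let $E_j$ be the projection onto the $j$-th diagonal algebra. If $\pi$ runs over the minimal projections of that algebra, then $E_j=D\sum_\pi|\pi\rangle\langle\pi|$. So $\widehat E_j(x)=\sum_\pi\pi x\pi=E_j(x)$. Since $T=I+DE-\sum_jE_j$, we obtain $\widehat T=T$.

It follows that $\Lambda=D\widehat P=DT-2I$, which is the first formula. By (5.1), the reshuffling of $mm^*=\sum_i\ell_{e_i}P\ell_{e_i}$ is $\Lambda^2/D$. The eigenvalues of $\Lambda$ show that
$$\Lambda^2=(D-4)\Lambda+2(D-2)I+2D^2E.$$
Reshuffling back gives $mm^*=(D-4)P+2(D-2)E+2I$, which is the second formula. ∎

Put $t_{ijl}=\tau(e_ie_je_l)$ and $w_{ij}=|R(e_ie_j)|^2$. The numbers $t_{ijl}$ are invariant under cyclic permutations of the indices, and are conjugated by transpositions. Decomposing $e_ie_j$ along $E,P,R$ and using (5.4) gives
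$$\sum_{j,l}|t_{ijl}|^2=\lambda,\qquad w_{ij}=\tau(e_i^2e_j^2)-\delta_{ij}-\sum_l|t_{ijl}|^2,\qquad\sum_jw_{ij}=D-1.\tag{5.5}$$

Let $\mathcal S$ be the real space of self-adjoint operators on $\mathcal M_D$ that preserve Hermiticity. It is spanned by the operators $|y\rangle\langle y|$ with $y$ Hermitian, so it is stable under reshuffling. Put $\mathcal S_V=\{X\in\mathcal S:X=PXP\}$. Each element of $\mathcal S_V$ is diagonal in a suitable basis $(e_i)$.

### 5.2. Commutators

We show that $V$ is nearly closed under commutators. Let $\sigma$ be the flip of $V\otimes V$, and define
$$C=m(1-\sigma)m^*=\tfrac12\sum_{i,j}\big|[e_i,e_j]\big\rangle\big\langle[e_i,e_j]\big|,\qquad s=P-\tfrac1DPCP\in\mathcal S_V.$$

**Lemma 5.2.**

1. *For $x\in V$, we have $\sum_j|R[x,e_j]|^2=2D\langle x,sx\rangle$ and $\sum_j|P[x,e_j]|^2=2D\langle x,(P-s)x\rangle$. In particular $0\le s\le P$.*
2. *$\|\widehat s-s\|_2\le12$.*
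3. *For $h\in V$, we have $D\langle h,sh\rangle\le(2\operatorname{Tr}s+8\sqrt D)\,\|h\|^2$.*

*Proof.* By (5.4), $\sum_j|[x,e_j]|^2=2v|x|^2-2\langle x,\Lambda x\rangle=2D|x|^2$. Also
$$\sum_j|P[x,e_j]|^2=\sum_{j,l}|\tau(x[e_j,e_l])|^2=2\langle x,Cx\rangle.$$
Commutators are traceless, so (1) follows. We also obtain $CE=0$ and $\operatorname{Tr}C=Dv$, and therefore $\operatorname{Tr}RCR=D\operatorname{Tr}s$.

Put $H=\sum_ie_i\otimes e_i$. By (5.3), $\Theta(T)=H+2$ is fixed by right multiplication by $F$. So is its square, which equals $\Theta(m\sigma m^*+4P+4E)$. By (5.4),
$$\Delta:=C-DP=2(I+DE)-(m\sigma m^*+4P+4E).$$
Hence $\widehat\Delta=\Delta$.

We have $0\le C\le2mm^*$ and $PCP\le DP$. Thus $\|RCR\|\le4$ and $\|RCP\|\le2\sqrt D$. Since $\Delta=-Ds+RCP+PCR+RCR$, it follows that
$$\|\Delta+Ds\|_2^2\le8Dv+16D^2\le32D^2,\qquad\|\Delta\|_1\le2D\operatorname{Tr}s+8D^{3/2}.$$
The first estimate and $\widehat\Delta=\Delta$ give (2). For (3), write $D\langle h,sh\rangle=-\langle h,\widehat\Delta h\rangle$, and use (5.2) with the second estimate. ∎

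Put $\mu=\lambda^{-1/2}Pm:V\otimes V\to V$. By (5.4), $\mu^*$ is an isometry. Define
$$S=\mu\sigma\mu^*,\qquad\alpha=\mu(\mu\otimes1)-\mu(1\otimes\mu).$$
Then $S$ is a self-adjoint contraction of $V$, and on $V$ we have
$$1-s=\tfrac\lambda D(1-S).\tag{5.6}$$

**Lemma 5.3.** *We have $\|\alpha\|\le7/\sqrt D$ and $\operatorname{Tr}(s-s^2)\le30\sqrt v$.*

*Proof.* Associativity in $\mathcal M_D$ gives
$$\lambda\,\alpha(x\otimes y\otimes z)=P\big(\tau(yz)x+x\,R(yz)-\tau(xy)z-R(xy)\,z\big).$$
By (5.4), $\|Em\|=\sqrt v$ and $\|Rm\|=\sqrt2$. The multiplication maps from $V\otimes\mathcal M_D$ and $\mathcal M_D\otimes V$ to $\mathcal M_D$ have norm $\sqrt v$, because $\sum e_i^2=v1$. Hence
$$\|\alpha\|\le2(1+\sqrt2)\sqrt v/\lambda\le7/\sqrt D.$$
As $\alpha$ has rank at most $v$, we also have $\|\alpha\|_2\le9.9$.

Let $\Gamma=(1\otimes\mu)(\mu^*\otimes1)$. Then
$$\langle e_a\otimes e_b,(\mu^*\mu-\Gamma)(e_i\otimes e_j)\rangle=\frac1\lambda\sum_l(t_{ijl}t_{lba}-t_{jbl}t_{ila})=\langle e_a,\alpha(e_i\otimes e_j\otimes e_b)\rangle.$$
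So $\mu^*\mu$ is at Hilbert–Schmidt distance $\|\alpha\|_2$ from both $\Gamma$ and $\Gamma^*$. Therefore $S\mu(1-\sigma)=\mu\sigma\mu^*\mu(1-\sigma)$ is within $2\|\alpha\|_2$ of $\mu\sigma\Gamma-\mu\sigma\Gamma^*\sigma$.

If $\mu^*x=\sum x'\otimes x''$, this last operator sends $x\otimes y$ to $\sum\alpha(x''\otimes y\otimes x')$. It is thus $\alpha$ composed with an isometry. Consequently
$$\|S-S^2\|_2=\|S\mu(1-\sigma)\mu^*\|_2\le3\|\alpha\|_2\le29.7.$$
By (5.6), corresponding eigenvalues of $s$ and $S$ differ by at most $4/D$. So $\operatorname{Tr}(s-s^2)\le29.7\sqrt v+12v/D\le30\sqrt v$. ∎

**Lemma 5.4.** *We have $\operatorname{Tr}s\le300\sqrt D$.*

*Proof.* We first show that $s$ or $P-s$ has small trace. Choose $(e_i)$ with $se_i=s_ie_i$. Put $\rho=\operatorname{Tr}s/v$ and $u=\sum_is_ie_i^2$, and consider
$$\Sigma=\sum_{i,j}s_i(1-s_j)\,|[e_i,e_j]|^2=2\langle u,v1-u\rangle-2D\langle P-s,\widehat s\rangle.$$
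Split each commutator into its $P$ and $R$ parts. Drop the factor $1-s_j$ for the former and the factor $s_i$ for the latter. Lemma 5.2(1) then gives $\Sigma\le4D\operatorname{Tr}(s-s^2)$. By Lemmas 5.2(2) and 5.3,
$$\langle u,v1-u\rangle\le3D\operatorname{Tr}(s-s^2)+12D\sqrt v\le102D\sqrt v.$$

On the other hand, $u-\rho v1=m\big(\sum_i(s_i-\rho)e_i\otimes e_i\big)$ is traceless. By (5.4), its squared norm is at most $\lambda\sum_i(s_i-\rho)^2\le\lambda v\rho(1-\rho)$. Hence
$$\langle u,v1-u\rangle\ge(v^2-\lambda v)\rho(1-\rho)=Dv\rho(1-\rho).$$
Thus $\rho(1-\rho)\le102/\sqrt v$. One of $\operatorname{Tr}s$ and $\operatorname{Tr}(P-s)$ is therefore at most $204\sqrt v\le300\sqrt D$.

Suppose that $\operatorname{Tr}(P-s)\le300\sqrt D$. We show that this contradicts maximal entanglement. Let $a\in V$ be unitary, and put
$$\xi=(\mu^*\otimes1)\mu^*a,\qquad\xi'=(1\otimes\mu^*)\mu^*a.$$
Then $|\xi-\xi'|\le\|\alpha\|<10^{-3}$. Moreover,
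$$\sqrt\lambda\,\mu^*a=\sum_ie_i\otimes P(e_ia)=\sum_iP(ae_i)\otimes e_i.$$
Write $\sigma_{12},\sigma_{23}$ for the flips on $V^{\otimes3}$. By (5.6),
$$|\xi-\sigma_{12}\xi|^2=2\langle\mu^*a,((1-S)\otimes1)\mu^*a\rangle=\frac{2D}{\lambda^2}\sum_i(1-s_i)|P(e_ia)|^2\le\frac{600D^{3/2}}{\lambda^2}<10^{-6}.$$
In the same way, $|\xi'-\sigma_{23}\xi'|<10^{-3}$. Since $(\mu^*\otimes1)\sigma\mu^*a=\sigma_{23}\sigma_{12}\xi'$, we obtain
$$|\sigma\mu^*a-\mu^*a|=|\sigma_{23}\sigma_{12}\xi'-\xi|<5\cdot10^{-3}.$$
So $\langle a,Sa\rangle>0.99$ for every unitary $a\in V$.

Now let $a$ run over the $d^2$ shift-and-clock unitaries of $\mathcal M_d\otimes1$. All but $a=1$ lie in $V$. With $H=\sum e_i\otimes e_i$ as before,
$$\langle a,m\sigma m^*a\rangle=(\tau\otimes\tau)\big((a^\dagger\otimes a)H^2\big).$$
The matrix $\sum_aa^\dagger\otimes a$ is $d$ times the flip of the two copies of $\mathbb C^d$. Also $H^2\ge0$ and $(\tau\otimes\tau)(H^2)=v$. So the sum of these numbers is at most $dv$, and $a=1$ contributes $v$. The average of $\langle a,Sa\rangle$ over $a\ne1$ is therefore at most
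$$\frac{(d-1)v}{(d^2-1)\lambda}\le\frac v{3\lambda}<0.7.$$
This is a contradiction. ∎

### 5.3. An operator reversed by reshuffling

**Lemma 5.5.** *There is a nonzero $X\in\mathcal S_V$ with $\|X+\widehat X\|_2\le\frac18\|X\|_2$.*

*Proof.* Let $\overline T$ be the Haar average of $\operatorname{Ad}_uT\operatorname{Ad}_u^{-1}$ over the unitaries $u\in\mathcal M_d\otimes1$, where $\operatorname{Ad}_ux=uxu^\dagger$. Put $\theta=\|T-\overline T\|_2$.

Up to a phase, each such $u$ equals $e^{\mathrm ih}$ for a Hermitian $h\in V$ with $\|h\|\le2\pi$. The self-adjoint operator $\operatorname{ad}_h=\ell_h-r_h$ annihilates $1$. By Lemmas 5.2 and 5.4,
$$\|\operatorname{Ad}_uT\operatorname{Ad}_u^{-1}-T\|_2^2\le\|[\operatorname{ad}_h,T]\|_2^2=2\sum_j|R[h,e_j]|^2=4D\langle h,sh\rangle\le10^5\sqrt D.$$
Since $\sqrt D>10^9$, we have $\theta\le0.01\sqrt D$.

Let $I_d$ and $E_d$ be the analogues of $I$ and $E$ on $\mathcal M_d$. By Schur's lemma, $\overline T=I_d\otimes T_1+E_d\otimes T_2$ for unique operators $T_1,T_2$ on $\mathcal M_{d'}$. By (5.1), reshuffling fixes $\overline T$. As $\widehat{I_d}=dE_d$, it exchanges the two summands. Thus
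$$\overline T=Y+\widehat Y,\qquad Y=I_d\otimes T_1.$$

Fix a nonzero traceless Hermitian $a\in\mathcal M_d$. Then $\overline T(a\otimes b)=a\otimes T_1b$, and on such matrices $\overline T$ agrees with the average of $P$. Hence $Y\in\mathcal S$ and $0\le Y\le I$. The traceless part of $\mathcal M_d\otimes1$ lies in $V$, so $T_11=1$. Therefore $Y1=\widehat Y1=1$, and (5.2) gives $\operatorname{Tr}Y=D$.

Averaging is an orthogonal projection, so $\|\overline T\|_2^2=2D+2-\theta^2$. Using $T=I-R+E$, we obtain
$$D+1-\operatorname{Tr}RY=\langle T,Y\rangle=\langle\overline T,Y\rangle=\tfrac12\|\overline T\|_2^2=D+1-\tfrac12\theta^2.$$
It follows that $\|RY\|_2^2\le\operatorname{Tr}RY=\theta^2/2$.

Put $A=Y-\widehat Y=2Y-\overline T$. Then $\widehat A=-A$, $A1=0$ and $\|RA\|_2\le(1+\sqrt2)\theta$. Hence
$$\|A-PAP\|_2\le\sqrt2\,\|RA\|_2\le0.035\sqrt D.$$
Also $|\langle Y,\widehat Y\rangle|=d\,|\langle T_1,\widehat T_1\rangle|\le\frac1d\|Y\|_2^2$. Since $d\ge2$, this gives $\|A\|_2^2\ge\frac13\|\overline T\|_2^2$, so $\|A\|_2\ge0.8\sqrt D$. The operator $X=PAP$ therefore satisfies $\|X+\widehat X\|_2\le0.07\sqrt D$ and $\|X\|_2\ge0.76\sqrt D$. ∎

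To remove the error we need an inequality valid on all of $\mathcal S_V$. For $X=\sum_ix_i|e_i\rangle\langle e_i|\in\mathcal S_V$, put
$$g(X)=\sum_ix_ie_i^2=D\,\widehat X1,\qquad B=\tfrac12(X\otimes1+1\otimes X),\qquad Z=\lambda X-mBm^*.$$
By (5.1) and (5.4),
$$\widehat Z=\lambda\widehat X-\tfrac12(\Lambda\widehat X+\widehat X\Lambda)=\tfrac D2\big((R-E)\widehat X+\widehat X(R-E)\big).\tag{5.7}$$
So $G:X\mapsto PZP$ is a symmetric linear operator on $\mathcal S_V$. We compute its quadratic form $\mathcal E(X)=\langle X,Z\rangle$ once from (5.5) and once from (5.7):
$$\mathcal E(X)=\tfrac12\sum_{i,j,l}(x_i-x_l)^2|t_{ijl}|^2=D\big(\|R\widehat X\|_2^2-\|E\widehat X\|_2^2\big).\tag{5.8}$$
In particular $G\ge0$. By (5.5) we also have
$$\sum_{i,j}x_ix_jw_{ij}=|g(X)|^2-\|X\|_2^2-\big(\lambda\|X\|_2^2-\mathcal E(X)\big).$$
Since $\sum_jw_{ij}=D-1=\lambda+1$, it follows that
$$\tfrac12\sum_{i,j}(x_i+x_j)^2w_{ij}=|g(X)|^2+\mathcal E(X).\tag{5.9}$$

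**Lemma 5.6.** *For every $X\in\mathcal S_V$:*

1. $|g(X)|^2\le\frac{D+1}2\|X+\widehat X\|_2^2$;
2. $\big(\frac D2-9\big)\mathcal E(X)\le\|GX\|_2^2+3|g(X)|^2$.

*Proof.* Write $g=g(X)$ and $\mathcal E=\mathcal E(X)$.

(1) By (5.1), reshuffling fixes $\ell_gT$. Hence $\langle\ell_gT,X+\widehat X\rangle=2\langle\ell_gT,X\rangle=2|g|^2$. Since $\|\ell_gT\|_2^2=(v+4)|g|^2$, the Cauchy–Schwarz inequality gives the claim.

(2) In the last expression of (5.8), the contributions of $R\widehat XE$ and $E\widehat XR$ cancel. So $\mathcal E\le D(\|R\widehat XR\|_2^2+\|R\widehat XP\|_2^2)$. By (5.7),
$$\|Z\|_2^2=\|\widehat Z\|_2^2\ge D^2\|R\widehat XR\|_2^2+\tfrac{D^2}2\|R\widehat XP\|_2^2\ge\tfrac D2\mathcal E.$$

We now bound the blocks of $Z$ from above. The block $PZP$ is $GX$. Since $Z1=-g$, the blocks involving $E$ contribute at most $2|g|^2$ to $\|Z\|_2^2$.

By (5.4), $Rmm^*P=0$, so $RZP=-Rm(Bm^*P-m^*X)$. Using $\|Rm\|^2=2$ and (5.8), we get
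$$\|PZR\|_2^2=\|RZP\|_2^2\le2\sum_{i,j,l}\Big(\frac{x_i+x_j}2-x_l\Big)^2|t_{ijl}|^2\le4\mathcal E.$$
Finally, by (5.9),
$$\|RZR\|_2^2\le2\|RmB\|_2^2=\tfrac12\sum_{i,j}(x_i+x_j)^2w_{ij}=|g|^2+\mathcal E.$$
Adding the blocks gives $\|Z\|_2^2\le\|GX\|_2^2+9\mathcal E+3|g|^2$. ∎

**Lemma 5.7.** *There is a nonzero $X\in\mathcal S_V$ with $\widehat X=-X$.*

*Proof.* Let $X$ minimize $\varepsilon=\|X+\widehat X\|_2$ on the unit sphere of $\mathcal S_V$. Then $\varepsilon\le1/8$ by Lemma 5.5. Since $RX=0$, (5.8) gives $\mathcal E(X)\le D\varepsilon^2$.

Let $X'$ be the component of $X$ in the eigenspaces of $G$ with eigenvalue at most $D/4$. Then $\|X-X'\|_2\le2\varepsilon$, and so $\|X'+\widehat{X'}\|_2\le5\varepsilon$. Lemma 5.6(1) gives $|g(X')|^2\le13D\varepsilon^2$. Since $\|GX'\|_2^2\le\frac D4\mathcal E(X')$, Lemma 5.6(2) gives $\mathcal E(X')\le160\varepsilon^2$. Hence, using (5.8),
$$\|E\widehat{X'}\|_2^2=\frac{|g(X')|^2}{D^2}\le\frac{13\varepsilon^2}D,\qquad\|R\widehat{X'}\|_2^2\le\frac{173\varepsilon^2}D.$$
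It follows that $\|\widehat{X'}-P\widehat{X'}P\|_2\le20\varepsilon/\sqrt D$.

Put $X''=\frac12(X'-P\widehat{X'}P)\in\mathcal S_V$. It is within $10\varepsilon/\sqrt D$ of $\frac12(X'-\widehat{X'})$, which changes sign under reshuffling. So $\|X''+\widehat{X''}\|_2\le20\varepsilon/\sqrt D$.

Also $X'-X''=\frac12P(X'+\widehat{X'})P$, so $\|X''\|_2\ge1-4.5\varepsilon>0.4$. Minimality now gives $\varepsilon\le50\varepsilon/\sqrt D$, and therefore $\varepsilon=0$. ∎

### 5.4. The upper bound and exact values

**Theorem 5.8.** *Let $2\le d\le d'$ and $D=dd'\ge2^{60}$. Suppose that $\mathbb C^d\otimes\mathbb C^{d'}$ has $D-1$ MUMEBs. Then $D=n^2$ for an integer $n$, and the same bases are maximally entangled for some unitary identification $\mathbb C^D\cong\mathbb C^n\otimes\mathbb C^n$.*

*Proof.* Take $X=\sum x_i|e_i\rangle\langle e_i|$ from Lemma 5.7, scaled so that $\max|x_i|=1$. Since $\widehat X=-X$, we have $g(X)=0$ and $\mathcal E(X)=0$. By (5.8) and (5.9),
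$$t_{ijl}\ne0\ \Rightarrow\ x_i=x_j=x_l,\qquad\qquad R(e_ie_j)\ne0\ \Rightarrow\ x_i=-x_j.\tag{5.10}$$
In particular, $e_ie_j=0$ whenever $|x_i|\ne|x_j|$.

Let $u=\sum_{|x_i|=1}e_i^2$. Then $ue_j=e_ju=0$ if $|x_j|<1$, and $ue_j=e_ju=ve_j$ if $|x_j|=1$. So $u$ commutes with every $e_j$, and $\Lambda u=vu$. By (5.4), $u$ is a scalar, and it is nonzero. Hence every $x_j$ equals $\pm1$. Since $\sum x_j=\tau(g(X))=0$, each sign occurs $D-1$ times.

Let $\mathcal B_\pm$ be the span of $1$ and the $e_j$ with $x_j=\pm1$. By (5.10), these are $*$-algebras. They have dimension $D$, and $\mathcal B_+\cap\mathcal B_-=\mathbb C1$. The projections onto them are $E_\pm=\frac12(T\pm X)$, so $E_-=\widehat{E_+}$. Explicitly,
$$E_-(z)=\frac1D\Big(z+\sum_{x_j=1}e_jze_j\Big).$$

If $z$ commutes with $\mathcal B_+$, this gives $E_-(z)=zE_-(1)=z$, so $z\in\mathcal B_-$. The centre of $\mathcal B_+$ is therefore $\mathbb C1$. Hence $\mathcal B_+\cong\mathcal M_n$ with $n^2=D$. The traceless part of $\mathcal B_+$ lies in $V$, so the last assertion follows from Proposition 2.2. ∎

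**Corollary 5.9.** *Let $d\ge2$ and $kd^2\ge2^{60}$.*

1. *If $k$ is not a square, then $M(d,kd)\le kd^2-2$.*
2. *If $k=x^2$, then $M(d,kd)=kd^2-1$ if and only if $M(xd,xd)=kd^2-1$.*

*Proof.* Part (1) and the forward implication in (2) follow from Theorem 5.8 and Remark 2.3. For the converse, write the first party as $\mathbb C^{xd}=\mathbb C^d\otimes\mathbb C^x$ and pass $\mathbb C^x$ to the second party. Maximally entangled vectors stay maximally entangled. ∎

**Corollary 5.10.** *For every $t\ge30$, we have $M(2,4^t)=2\cdot4^t-2$.*

*Proof.* Proposition 4.1 with $p=2$, $a=1$ and $b=2t-1$ gives the lower bound. Corollary 5.9(1) with $d=2$ and $k=2^{2t-1}$ gives the upper bound. ∎

## 6. Conclusion

We have raised the prime-power lower bounds for $M(d,kd)$ to at least $\frac34Q(kd^2)$. We have also shown that, in large dimension, $kd^2-1$ MUMEBs can only come from a complete set for two parties of equal size. Together, the construction and the upper bound determine $M(2,4^t)$ for all $t\ge30$.

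Three questions remain. The threshold $2^{60}$ has not been optimized, and our upper bound says nothing below it. For an odd prime $p$ and $p^{2t+1}\ge2^{60}$ we obtain only
$$p^{2t+1}-p\le M(p,p^{2t})\le p^{2t+1}-2,$$
because the cancellation in (5.9) uses that exactly two bases are missing. Finally, for square $k$, Corollary 5.9 reduces the extremal case to deciding when $M(n,n)=n^2-1$, which we leave open.
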